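\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}

\def\rmlabel{\upshape({\itshape\roman*\,})}
\def\alabel{\upshape({\itshape\alph*\,})}
\let\eps=\varepsilon
\let\phi=\varphi
\let\rho=\varrho
\let\theta=\vartheta
\let\sm=\setminus
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Tur\'an's problem for projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fano plane has Tur\'an density $3/4$. We consider all the other finite projective
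planes and show that the Tur\'an density of every plane $\Pi$ of order $q\ge3$ satisfies
\[
 \frac{c}{q\log^3q}\le 1-\pi(\Pi)\le \frac{C\log\log q}{q}\,,
\]
where $c$ and $C$ are positive absolute constants. The earlier lower bounds on $1-\pi(\Pi)$
were of order $q^{-2}$. More generally, for every Steiner system $F$ with $t$ points and
$\Delta$ lines through each point we determine $1-\pi(F)$ to be $1/\Delta$ up to a factor
polylogarithmic in $t$, whatever the size of its lines. This includes the projective
geometries of every dimension over every finite field.

The main ingredient is a local lemma for symmetric events on linear hypergraphs whose
hypothesis does not involve the size of the edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Extremal hypergraph theory revolves around a question going back to Tur\'an~\cite{Turan}.
Given an $r$-uniform hypergraph $F$, what is the largest number $\ex(n,F)$ of edges in an
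$r$-uniform hypergraph on $n$ vertices that contains no copy of $F$? For $r\ge3$ even the
{\it Tur\'an density}
\[
 \pi(F)=\lim_{n\to\infty}\frac{\ex(n,F)}{\binom nr}
\]
is rarely known; we refer to the survey~\cite{K11} for an overview.

One of the few successes concerns the Fano plane, whose study was proposed by S\'os
(see~\cite{So76} for the connections between designs and extremal problems). Its Tur\'an
density was shown to be $3/4$ by de Caen and F\"uredi~\cite{DF}. F\"uredi and
Simonovits~\cite{FS} and Keevash and Sudakov~\cite{KS} found its Tur\'an number for large
$n$, and Bellmann and Reiher~\cite{BR} did so for every $n$.

The Fano plane is the first member of an infinite family. Every projective plane~$\Pi$ of
order $q$ can be viewed as a $(q+1)$-uniform hypergraph with $q^2+q+1$ vertices, its
points, and equally many edges, its lines. The Tur\'an problem for these planes, and for
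the point-line hypergraphs $\PG(d,q)$ of projective spaces, was taken up by
Keevash~\cite{K05}. He obtained upper bounds by the link method of de Caen and F\"uredi,
and lower bounds from blow-ups of cliques and, in the planar case, from blocking sets. The
codegree version of the problem is better understood (see~\cite{KZ,FC}).

For large $q$ the density $\pi(\Pi)$ is close to $1$, so the quantity of interest is
$1-\pi(\Pi)$. This is the least proportion of edges one has to delete from a large complete
hypergraph in order to destroy all copies of~$\Pi$. A blocking set construction, recalled in
Section~\ref{sec:proof}, shows that a proportion of $O(q^{-1}\log^2q)$ suffices. In the other
direction, Sidorenko's general inequality~\cite{Si89} gives $1-\pi(\Pi)\ge 1/(q^2+q)$, and
Dash and Majumder~\cite{DM} recently gave the bound
$\pi(\PG(2,q))\le\bigl(1-\frac1{q+1}\bigr)^{1/q}$. Both are asymptotically no better than the
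estimate $1-\pi(\Pi)\ge 1/(q^2+q+1)$ that comes from a union bound over the lines. As far as
we know, no bound of larger order than $q^{-2}$ was available. We show that the correct
exponent is $-1$.

\begin{thm}\label{thm:planes}
There are constants $c,C>0$ such that every projective plane $\Pi$ of order $q\ge3$ satisfies
\[
 \frac{c}{q\log^3q}\le 1-\pi(\Pi)\le\frac{C\log\log q}{q}\,.
\]
\end{thm}

In fact, we only use that any two points determine a line. A {\it Steiner system}
$S(2,r,t)$ is an $r$-uniform hypergraph on $t$ vertices in which every pair of vertices
lies in exactly one edge. All its vertices have the same degree, namely $(t-1)/(r-1)$. Our
main result reads as follows.

\begin{thm}\label{thm:main}
There are constants $c,C>0$ such that for all $t>r\ge3$ every Steiner system
$F=S(2,r,t)$ satisfies
\[
 \frac{c}{\Delta\log^3t}\le 1-\pi(F)\le\frac{C\log\log t}{\Delta}\,,
 \qquad\text{where }\ \Delta=\frac{t-1}{r-1}\,.
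\]
\end{thm}

Theorem~\ref{thm:planes} is the case $r=\Delta=q+1$. For projective spaces of any fixed
dimension $d\ge2$ we obtain $1-\pi(\PG(d,q))=q^{1-d+o(1)}$ as $q\to\infty$, and the same
holds for affine spaces. The construction suggested by Tur\'an's theorem, i.e., the balanced
blow-up of a clique on $t-1$ vertices, misses a proportion of order $r/\Delta$ of all edges.
So Theorem~\ref{thm:main} also shows that this construction fails to be optimal as soon as
$r$ exceeds a constant multiple of $\log\log t$.

The lower bound on $1-\pi(F)$ holds for all {\it linear} hypergraphs, that is, for those in
which any two edges share at most one vertex.

\begin{thm}\label{thm:linear}
There is a constant $c>0$ such that for every $r\ge2$ every linear $r$-uniform hypergraph
$F$ with $t\ge3$ vertices and maximum degree $\Delta\ge1$ satisfies
\[
 \pi(F)\le 1-\frac{c}{\Delta\log^3t}\,.
\]
\end{thm}

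The point of this estimate is that $r$ does not occur in it. The Lov\'asz local
lemma~\cite{EL} yields $1-\pi(F)\ge 1/(4r\Delta)$, because an edge meets at most $r\Delta$
edges. In a projective plane any two lines meet and this is no better than the union bound.
Moreover, we shall see in Section~\ref{sec:sym} that for arbitrary events attached to the
lines of a plane the exponent $-2$ cannot be improved. The events arising in Tur\'an's
problem have one further property, though: whether an $r$-tuple of vertices forms an edge
does not depend on the order of its entries. This turns out to be enough.

Let $(\Omega,\mu)$ be a finite probability space, whose elements we call {\it colours}. For
a finite set $e$ we equip $\Omega^e$ with the product measure $\mu^e$, and we call a subset
of $\Omega^e$ {\it symmetric} if it is invariant under all permutations of the coordinates.

\begin{thm}\label{thm:LL}
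There is a constant $c>0$ with the following property. Let $F=(V,E)$ be a linear
$r$-uniform hypergraph, where $r\ge2$, with $t\ge3$ vertices and maximum degree
$\Delta\ge1$. If for every $e\in E$ we are given a symmetric set $B_e\subseteq\Omega^e$ with
\[
 \mu^e(B_e)\le\frac{c}{\Delta\log^3t}\,,
\]
then there is a colouring $\phi\colon V\to\Omega$ with $\phi|_e\notin B_e$ for all $e\in E$.
\end{thm}

We colour the vertices one at a time. By symmetry, no single vertex has much influence on
an edge that still has many uncoloured vertices. Hence an endangered edge can be protected
by a bias in the choice of the next colour which is so weak that the other edges hardly
notice it. The last few vertices of each edge are left to the usual local lemma.

Several familiar ideas enter this argument. The use of an exponential potential goes back to
Erd\H{o}s and Selfridge~\cite{ES}, and partial colourings guided by conditional
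probabilities and completed by the local lemma appear in work of Beck~\cite{Beck}. Our bias
resembles the one in the self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS}, and
the entropy estimate in Lemma~\ref{lem:spread} is of the kind used in~\cite{IMR}. The first
layer of our construction rests on the counting argument behind Keevash's blocking set
constructions~\cite{K05}.

We should stress that our results do not give the exact Tur\'an density of any plane, and that
they say nothing of interest for small $q$. A factor of $\log^3q\cdot\log\log q$ remains
between the two bounds in Theorem~\ref{thm:planes}. We suspect that the upper bound on
$1-\pi(\Pi)$ has the right order, but we cannot prove this.

\subsection*{Organisation}
Section~\ref{sec:pre} translates Tur\'an's problem into the language of colourings and
collects some auxiliary statements. Theorem~\ref{thm:LL} is proved in
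Section~\ref{sec:sym}. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:linear},
describe the construction, and complete the proof of Theorem~\ref{thm:main}. All
logarithms are natural, and no attempt is made to optimise the constants.

\section{Preliminaries}\label{sec:pre}

\subsection{Colourings}
Let $F=(V,E)$ be an $r$-uniform hypergraph. If $B\subseteq\Omega^r$ is symmetric, then it
makes sense to say that a colouring $\phi\colon V\to\Omega$ {\it avoids} $B$ if
$(\phi(x))_{x\in e}\notin B$ holds for every $e\in E$.

\begin{fact}\label{fact:dict}
Let $F$ be an $r$-uniform hypergraph and $\eps>0$.
\begin{enumerate}[label=\alabel]
\item\label{it:da} If for some finite probability space $(\Omega,\mu)$ there is a
symmetric set $B\subseteq\Omega^r$ with $\mu^r(B)\le\eps$ that no colouring of $F$ avoids,
then $1-\pi(F)\le\eps$.
\item\label{it:db} If there is no such space and no such set, then $1-\pi(F)\ge\eps$.
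\end{enumerate}
\end{fact}

\begin{proof}
For part~\ref{it:da} we colour $n$ vertices independently according to $\mu$ and declare an
$r$-set to be an edge if its tuple of colours is not in $B$. The resulting hypergraph is
$F$-free and its expected number of edges is at least $(1-\eps)\binom nr$.

For part~\ref{it:db} let $\alpha>1-\eps$ and let $H$ be an $r$-uniform hypergraph with $n$
vertices and at least $\alpha\binom nr$ edges. Take $\Omega=V(H)$ with the uniform measure
and let $B$ consist of all $r$-tuples whose entries do not form an edge of $H$. Then
$\mu^r(B)\le1-\alpha+r^2/n\le\eps$ provided that $n$ is large. So some colouring avoids
$B$, which means that there is a homomorphism from $F$ to $H$. It is a standard
consequence of supersaturation that forbidding $F$ and forbidding all its homomorphic
images lead to the same Tur\'an density (see~\cite[Section~2]{K11}). Thus $\pi(F)\le\alpha$.
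\end{proof}

If $F$ is a Steiner system, then every homomorphism from $F$ is injective and the appeal to
supersaturation is not needed.

\subsection{Probabilistic tools}
A binomial random variable $X$ with mean $m$ obeys the Chernoff bounds
\begin{equation}\label{eq:chernoff}
 \PP(X\le m/2)\le\exp(-m/8)\qquad\text{and}\qquad\PP(X\ge2m)\le\exp(-m/3)
\end{equation}
(see~\cite[Theorem~2.1]{JLR}). We use the local lemma in the following form.

\begin{lem}\label{lem:LLL}
Let $(A_i)_{i\in I}$ be a finite family of events. Suppose that for every $i\in I$ there is a
set $N_i\subseteq I$ containing $i$ such that $A_i$ is mutually independent of the events
$A_j$ with $j\notin N_i$ and $\sum_{j\in N_i}\PP(A_j)\le\frac14$. Then with positive
probability none of the events occurs.
\end{lem}

This follows from the general local lemma~\cite[Lemma~5.1.1]{AS} with the weights
$x_i=2\PP(A_i)$, since $\prod_{j\in N_i\sm\{i\}}(1-x_j)\ge\frac12$.

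\subsection{Ordering the vertices}
We need an order of the vertices in which all edges run out of vertices at roughly the same
speed.

\begin{lem}\label{lem:order}
Let $F=(V,E)$ be a linear $r$-uniform hypergraph with $t$ vertices, where $2\le r\le t$ and
$t$ is sufficiently large. Put $L=\log t$ and $s=2000L^3$. There are a set $U\subseteq V$,
an enumeration $V\sm U=\{x_1,\dots,x_N\}$, and real numbers $\sigma_1,\dots,\sigma_N\ge s$
such that for every $e\in E$
\begin{enumerate}[label=\rmlabel]
\item\label{it:o1} we have $1\le|e\cap U|\le8s$;
\item\label{it:o2} we have $|e\sm\{x_1,\dots,x_{i-1}\}|\ge\sigma_i$ whenever $x_i\in e$;
\item\label{it:o3} and $\sum_{i\colon x_i\in e}1/\sigma_i\le12L$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r<2s$ we take $U=V$. Otherwise let $J\ge0$ be the largest integer with $2^{-J}r\ge2s$
and notice that $J\le\log_2t\le\frac32L$. Form random sets
$V=U_0\supseteq U_1\supseteq\dots\supseteq U_J$ by keeping at each step every vertex
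independently with probability $\frac12$. By~\eqref{eq:chernoff}, for each $e\in E$ and
each $j\in[0,J]$ the estimate
\begin{equation}\label{eq:levels}
 2^{-j-1}r\le|e\cap U_j|\le2^{-j+1}r
\end{equation}
fails with probability at most $2\exp(-s/4)$. Linearity implies $|E|\le\binom t2$, so there
are fewer than $t^3$ such pairs $(e,j)$ and we can fix an outcome for
which~\eqref{eq:levels} always holds.

Now $U=U_J$ satisfies~\ref{it:o1}, because $2s\le2^{-J}r<4s$. We list the vertices of
$U_0\sm U_1$ first, then those of $U_1\sm U_2$, and so on. For $x_i\in U_j\sm U_{j+1}$ we
put $\sigma_i=2^{-j-2}r$, which is at least $2^{-J-1}r\ge s$. Then~\ref{it:o2} follows from
the lower bound on $|e\cap U_{j+1}|$. Each of the $J$ sets $U_j\sm U_{j+1}$ contributes at
most $2^{-j+1}r/(2^{-j-2}r)=8$ to the sum in~\ref{it:o3}, and $8J\le12L$.
\end{proof}

\section{Symmetric events}\label{sec:sym}

In this section we prove Theorem~\ref{thm:LL}. Let us first explain why it becomes false
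without the assumption of symmetry. Consider a projective plane of large order $q$, fix a
line $\ell$, and take $\Omega=[M]$ with the uniform measure, where
$M=\lfloor q^2/(2\log q)\rfloor$. For each point $x\in\ell$ number the other lines through
$x$ from $1$ to $q$, and call the $i$-th of them bad if $x$ has colour $i$. Call $\ell$
itself bad if none of its points has a colour in $[q]$. Every colouring produces a bad
line. Yet each line is bad with probability at most $1/M=q^{-2+o(1)}$, since
$(1-q/M)^{q+1}\le q^{-2}$.

\subsection{Colouring one vertex}
Unless another measure is indicated, the symbol $\EE$ refers to $\mu$ or to one of its powers.
We call a function $f\colon\Omega\to[0,\infty)$ {\it $\kappa$-flat} if
\[
 \EE f=1\qquad\text{and}\qquad\EE\bigl(\sqrt f-1\bigr)^2\le\kappa\,.
\]
The next lemma is the only place where symmetry is used.

\begin{lem}\label{lem:spread}
Let $g\colon\Omega^k\to[\eps,2]$, where $\eps>0$, be invariant under all permutations of its
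arguments. Then the function $f(y)=\EE\,g(y,\cdot,\dots,\cdot)/\EE g$ is $\kappa$-flat for
$\kappa=\log(2/\eps)/k$.
\end{lem}

\begin{proof}
Clearly $\EE f=1$. The function $G=g/\EE g$ is a probability density on $\Omega^k$ bounded
by $2/\eps$. By symmetry all its one-dimensional marginals have density $f$. Setting
$G_*(y_1,\dots,y_k)=f(y_1)\cdots f(y_k)$ we get from Jensen's inequality that
\[
 \EE(G\log G)-k\,\EE(f\log f)=\EE\bigl(G\log(G/G_*)\bigr)\ge-\log\EE G_*=0\,,
\]
whence $\EE(f\log f)\le\log(2/\eps)/k$. Finally, $\log f\ge2(1-1/\sqrt f)$ implies
$(\sqrt f-1)^2\le f\log f-f+1$, and it remains to take expectations.
\end{proof}

The following lemma tells us how to colour a single vertex. In the application, $I$ will be
the set of edges through this vertex, $a_i$ will measure the danger that the edge $i$ is
in, and the choice of the colour $y$ will change this number to $a_if_i(y)$. It is essential
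that one distribution works for all weights simultaneously and that the error term involves
$A-a_i$ rather than $A$.

\begin{lem}\label{lem:step}
Let $(a_i)_{i\in I}$ be a finite family of nonnegative numbers with sum $A$ and let
$(f_i)_{i\in I}$ be $\kappa$-flat functions, where $A^2\kappa\le\frac1{16}$. Put
$\delta_i=a_i(f_i-1)$. Then there is a probability measure $\nu$ on $\Omega$ such that every
$w\in[0,1]^I$ satisfies
\[
 \EE_\nu\exp\Bigl(\sum_{i\in I}w_i\delta_i\Bigr)
 \le\exp\Bigl(48\kappa\sum_{i\in I}w_ia_i(A-a_i)\Bigr)\,.
\]
\end{lem}

\begin{proof}
Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. We define three functions on $\Omega$ by
\[
 S=\sum_{i\in I}\delta_i\,,\qquad W=\sum_{i\in I}\delta_i^+\,,\qquad\text{and}\qquad
 \rho=\begin{cases}1-S&\text{if }W\le1,\\ 0&\text{if }W>1.\end{cases}
\]
Due to $S\le W$ the function $\rho$ is nonnegative. The Cauchy--Schwarz inequality yields
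\[
 \EE(f_i-1)^+=\tfrac12\,\EE|f_i-1|
 \le\tfrac12\sqrt{\EE\bigl(\sqrt{f_i}-1\bigr)^2\,\EE\bigl(\sqrt{f_i}+1\bigr)^2}
 \le\sqrt\kappa\,,
\]
so that $\EE W\le A\sqrt\kappa\le\frac14$. Hence the event $W\le\frac12$ has probability at
least $\frac12$. On this event $\rho\ge\frac12$, and thus $\EE\rho\ge\frac14$. Let $\nu$ be
the probability measure with density $\rho/\EE\rho$ with respect to $\mu$.

Given $w\in[0,1]^I$ we set
\[
 u=\sum_{i\in I}w_i\delta_i\qquad\text{and}\qquad
 \Xi=\sum_{i,j\in I}w_i\,(\delta_i\delta_j)^-\,,
\]
and contend that
\begin{equation}\label{eq:pointwise}
 \bigl(\exp(u)-1\bigr)\rho\le u+2\Xi
\end{equation}
holds at every point of $\Omega$. Where $W>1$ the left side vanishes and we have indeed
\[
 -u\le\sum_{i\in I}w_i\delta_i^-\le\sum_{i,j\in I}w_i\delta_i^-\delta_j^+\le\Xi\,.
\]
Where $W\le1$ we have $u\le1$, so that $\exp(u)-1=\xi u$ for some $\xi\in[0,2]$. Writing
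$v=S-u=\sum_{j}(1-w_j)\delta_j$ and using $\exp(u)(1-u)\le1$ we obtain
\[
 \bigl(\exp(u)-1\bigr)\rho=\bigl(\exp(u)-1\bigr)(1-u)-\xi uv\le u-\xi uv\,.
\]
Since $-uv=-\sum_{i,j}w_i(1-w_j)\delta_i\delta_j\le\Xi$, this completes the proof
of~\eqref{eq:pointwise}.

Next we estimate $\EE\,\Xi$. The terms with $i=j$ vanish. For real numbers
$f\ge1\ge f'\ge0$ the quantities $\alpha=\sqrt f-1$ and $\beta=1-\sqrt{f'}$ satisfy
\[
 (f-1)(1-f')=(\alpha^2+2\alpha)(2\beta-\beta^2)\le\alpha^2+4\alpha\beta
 \le3(\alpha^2+\beta^2)\,.
\]
Consequently, for $i\ne j$ we have
\[
 (\delta_i\delta_j)^-\le3a_ia_j\Bigl(\bigl(\sqrt{f_i}-1\bigr)^2+\bigl(\sqrt{f_j}-1\bigr)^2\Bigr)
\]
everywhere, and $\EE\,\Xi\le6\kappa\sum_iw_ia_i(A-a_i)$ follows. Together
with~\eqref{eq:pointwise} and $\EE u=0$ this gives
\[
 \EE_\nu\exp(u)=1+\frac{\EE\bigl((\exp(u)-1)\rho\bigr)}{\EE\rho}\le1+8\,\EE\,\Xi
 \le1+48\kappa\sum_{i\in I}w_ia_i(A-a_i)\,,
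\]
which implies the lemma.
\end{proof}

\subsection{Colouring all vertices}
We are now ready for the main argument.

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
We show that $c=10^{-6}$ works when $t$ is sufficiently large. This is enough, for
$|E|\le\binom t2$ and so the union bound deals with the remaining values of $t$ after
decreasing $c$. Put
\[
 L=\log t\,,\qquad s=2000L^3\,,\qquad\gamma=\frac1{50L}\,,\qquad\text{and}\qquad
 \eps=\frac1{10^6\Delta L^3}\,.
\]
As $\Delta\le t$ and $t$ is large, we have $\log(2/\eps)\le2L$. Let $U$, $x_1,\dots,x_N$, and
$\sigma_1,\dots,\sigma_N$ be provided by Lemma~\ref{lem:order}. We set
$\kappa_i=2L/\sigma_i$ and write $E_i$ for the set of edges containing $x_i$.

We shall colour $x_1,\dots,x_N$ in this order. Suppose that $x_1,\dots,x_i$ have been
coloured. For $e\in E$ let $P_e(i)$ be the probability that the colouring of $e$ ends up in
$B_e$ if its remaining vertices are coloured independently according to $\mu$. Define
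\begin{align*}
 a_e(i)&=\frac{\eps+P_e(i)}{\gamma}\,,\\
 h_e(i)&=\sum_{k\le i\colon x_k\in e}48\kappa_k\sum_{e'\in E_k\sm\{e\}}a_{e'}(k-1)\,,\\
 b_e(i)&=a_e(i)\exp\bigl(-h_e(i)\bigr)\,.
\end{align*}
One may think of $h_e(i)$ as the harm that the protection of other edges has done to $e$ so
far. Observe that $h_e(i)$ does not depend on the colour of $x_i$.

We keep track of the following sums, which will be called {\it tests}. For $x\in V$ and
$e\in E$ let
\begin{align*}
 X_x(i)&=\sum_{e'\colon x\in e'}b_{e'}(i)\,,\\
 Y_e(i)&=\sum_{e'\colon e'\cap e\cap U\ne\varnothing}b_{e'}(i)\,,\\
 Z_e(i)&=\sum_{k\colon x_k\in e}\frac s{\sigma_k}\sum_{e'\in E_k\sm\{e\}}
   b_{e'}\bigl(\min(i,k-1)\bigr)\,.
\end{align*}
There are $t+2|E|\le t^2$ tests. For each test $T$ and each $i\in[N]$ we can write
\begin{equation}\label{eq:increment}
 T(i)-T(i-1)=\sum_{e'\in E_i}w_{e'}\bigl(b_{e'}(i)-b_{e'}(i-1)\bigr)
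\end{equation}
with weights $w_{e'}\in[0,1]$ that depend only on $T$ and $i$. Indeed, $b_{e'}$ does not
change in the $i$-th step unless $e'\in E_i$. For the tests $X_x$ and $Y_e$ all weights are
$0$ or $1$. As $F$ is linear, every edge $e'$ occurs at most once in $Z_e$, and its weight
is either $0$ or of the form $s/\sigma_k\le1$.

Initially we have $b_e(0)\le2\eps/\gamma=100L\eps$ for every edge $e$. In view of the
clauses~\ref{it:o1} and~\ref{it:o3} of Lemma~\ref{lem:order} this yields
\begin{equation}\label{eq:initial}
 \begin{aligned}
 X_x(0)&\le\Delta\cdot100L\eps\le1\,,\\
 Y_e(0)&\le8s\Delta\cdot100L\eps=1.6L\,,\\
 Z_e(0)&\le12Ls\Delta\cdot100L\eps=2.4L^2\,.
 \end{aligned}
\end{equation}
Summing over all tests we define the potential
\[
 \Phi(i)=\sum_T\exp\bigl(T(i)-T(0)\bigr)\,.
\]
If $\Phi(i)\le t^2$, then $T(i)\le T(0)+2L$ for every test $T$, and~\eqref{eq:initial} leads to
\begin{equation}\label{eq:tests}
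 X_x(i)\le1+2L\,,\qquad Y_e(i)\le3.6L\,,\qquad\text{and}\qquad Z_e(i)\le3L^2\,.
\end{equation}

\begin{clm}\label{clm:greedy}
The vertices $x_1,\dots,x_N$ can be coloured in such a way that for every $i\in[0,N]$ we
have $\Phi(i)\le t^2$ and $h_e(i)\le1$ for all $e\in E$.
\end{clm}

\begin{proof}
For $i=0$ both statements are clear. Suppose that $i\in[N]$ and that $x_1,\dots,x_{i-1}$
have been coloured so that they hold for all indices smaller than $i$. In particular,
\begin{equation}\label{eq:ab}
 a_e(k)\le3b_e(k)\qquad\text{for all }e\in E\text{ and }k<i\,.
\end{equation}
For $e\in E_i$ we abbreviate $a_e=a_e(i-1)$, and we put $A=\sum_{e\in E_i}a_e$.
By~\eqref{eq:ab} and~\eqref{eq:tests} we have $A\le3X_{x_i}(i-1)\le7L$, whence
\[
 A^2\kappa_i\le\frac{98L^3}{s}<\frac1{16}\,.
\]

Consider an edge $e\in E_i$. If we plug the colours chosen so far into the function
$\eps+\mathbf 1_{B_e}$, we are left with a symmetric function with values in $[\eps,2]$. By
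Lemma~\ref{lem:order}\ref{it:o2} it has at least $\sigma_i$ arguments. So
Lemma~\ref{lem:spread} provides a $\kappa_i$-flat function $f_e$ such that giving $x_i$ the
colour $y$ results in $a_e(i)=a_ef_e(y)$. Let $\delta_e=a_e(f_e-1)$ and let $\nu$ be the
measure delivered by Lemma~\ref{lem:step} for the index set $E_i$.

For $e\in E_i$ the number $\eta_e=h_e(i)-h_e(i-1)$ equals $48\kappa_i(A-a_e)$, and
\[
 b_e(i)-b_e(i-1)=\exp\bigl(-h_e(i)\bigr)\bigl(a_e+\delta_e(y)-a_e\exp(\eta_e)\bigr)
 \le\exp\bigl(-h_e(i)\bigr)\bigl(\delta_e(y)-a_e\eta_e\bigr)\,.
\]
Now let $T$ be any test and let $w_e$ be its weights in~\eqref{eq:increment}. The numbers
$w'_e=w_e\exp(-h_e(i))$ belong to $[0,1]$ and do not depend on $y$. Therefore, if $y$ is
chosen according to $\nu$, then Lemma~\ref{lem:step} gives
\[
 \EE_\nu\exp\bigl(T(i)-T(i-1)\bigr)
 \le\exp\Bigl(-\sum_{e\in E_i}w'_ea_e\eta_e\Bigr)\cdot
   \EE_\nu\exp\Bigl(\sum_{e\in E_i}w'_e\delta_e\Bigr)\le1\,.
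\]
As $\nu$ is the same for all tests, we infer $\EE_\nu\Phi(i)\le\Phi(i-1)$. Thus there is a
colour for $x_i$ with $\Phi(i)\le t^2$, and we choose such a colour.

Finally, for every $e\in E$ we deduce from~\eqref{eq:ab} and~\eqref{eq:tests} that
\[
 h_e(i)\le\frac{288L}{s}\sum_{k\le i\colon x_k\in e}\frac s{\sigma_k}
   \sum_{e'\in E_k\sm\{e\}}b_{e'}(k-1)
 \le\frac{288L}{s}\,Z_e(i)\le\frac{864L^3}{s}<1\,.
\]
This completes the induction step.
\end{proof}

Fix a colouring of $V\sm U$ as in Claim~\ref{clm:greedy} and colour the vertices of $U$
independently according to $\mu$. For $e\in E$ let $A_e$ be the event that the colouring of
$e$ belongs to $B_e$. It is determined by the colours on $e\cap U$ and has probability
$P_e(N)\le\gamma a_e(N)\le3\gamma b_e(N)$. The set $N_e$ of all edges meeting $e\cap U$
contains $e$ by Lemma~\ref{lem:order}\ref{it:o1}, and~\eqref{eq:tests} shows
\[
 \sum_{e'\in N_e}\PP(A_{e'})\le3\gamma\,Y_e(N)\le\frac{3\cdot3.6}{50}<\frac14\,.
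\]
So by Lemma~\ref{lem:LLL} there is an outcome in which none of the events $A_e$ occurs.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Theorem~\ref{thm:linear} follows from Fact~\ref{fact:dict}\ref{it:db} and
Theorem~\ref{thm:LL}, applied with the same symmetric set for all edges. Since Steiner
systems are linear, this proves the lower bound in Theorem~\ref{thm:main}. For the upper
bound we establish the following statement. It suffices, because $t>r\ge3$ forces $t\ge7$,
so that any finite number of small cases can be absorbed into the constant $C$.

\begin{prop}\label{prop:construction}
If $t$ is sufficiently large and $3\le r<t$, then every Steiner system $F=S(2,r,t)$ with
degree $\Delta$ satisfies $1-\pi(F)\le240(\log\log t)/\Delta$.
\end{prop}

To explain the idea, we recall the blocking set construction for a plane of large order $q$
(cf.~\cite{K05}). Make each vertex red with probability $\lambda/(q+1)$ and give each red
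vertex one of $q$ labels. Admit those $(q+1)$-sets that contain a red vertex, but no two red
vertices with the same label. In a copy of the plane there could be at most $q$ red points,
whereas $q+1$ points are needed to meet all lines. The proportion of non-edges is at most
$\exp(-\lambda)+\lambda^2/(2q)$, which is $O(q^{-1}\log^2q)$ for $\lambda=\log q$.

We shall work with a much smaller value of $\lambda$. Sets with few red vertices are then
too common to be discarded. However, in a copy of $F$ at least half of the lines will be of
this kind. So it is enough to subject these sets to a second, random constraint, and the
cost of this constraint gets multiplied by their small probability.

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
We refer to the vertices and edges of $F=(V,E)$ as points and lines. Joining a point to all
points of a line not passing through it we see that $\Delta\ge r$. Together with
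$t=\Delta(r-1)+1$ this implies
\begin{equation}\label{eq:steiner}
 \sqrt t\le\Delta\le t\qquad\text{and}\qquad|E|=\frac{t\Delta}r\ge\frac{\Delta^2}2\,.
\end{equation}
Put $L=\log t$ and $\lambda=40\log L$. By Fact~\ref{fact:dict}\ref{it:da} we have to exhibit
a symmetric set $B\subseteq\Omega^r$ of measure at most $6\lambda/\Delta$ that no colouring
of $F$ avoids.

\smallskip
{\it First Case: $r\le\lambda$.}
\smallskip

Let $\Omega=[t-1]$ carry the uniform measure and let $B$ be the set of tuples with a
repeated entry. Every colouring gives the same colour to two points, and these lie on a
common line. Moreover, $\mu^r(B)\le\binom r2/(t-1)=r/(2\Delta)\le\lambda/\Delta$.

\smallskip
{\it Second Case: $r>\lambda$.}
\smallskip

Set $k=\lfloor\lambda\Delta/8\rfloor$ and $\theta=\min(1,16L/r)$. Our colours are the pairs
\[
 (\alpha,\beta)\in\Omega=\{0,1,\dots,k\}\times\{0,1,\dots,t^2\}\,.
\]
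If $\alpha\ne0$ we say that the colour is {\it red} with {\it red label} $\alpha$, and if
$\beta\ne0$ we say that it is {\it blue} with {\it blue label} $\beta$. A colour may be
both red and blue. Under the measure $\mu$ the two coordinates are independent, a colour is
red with probability $\lambda/r$ and blue with probability $\theta$, and the labels are
uniformly distributed in $[k]$ and $[t^2]$, respectively.

An $r$-tuple of colours is called {\it tame} if
\begin{enumerate}[label=\rmlabel]
\item\label{it:t1} its red entries have distinct red labels, its blue entries have distinct
blue labels,
\item\label{it:t2} and the number of its blue entries is at least $2$ and at most $32L$.
\end{enumerate}
It is called {\it poor} if it has fewer than $\lambda/2$ red entries. Given a colouring of
$F$, we apply these words to the lines as well, and we call the colouring tame if all lines
are tame.

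\begin{clm}\label{clm:tame}
In a tame colouring of $F$ there are at most $k$ red points, at most $32L\Delta$ blue
points, and at least $\Delta^2/4$ poor lines. Moreover, the blue points have distinct blue
labels.
\end{clm}

\begin{proof}
Any two points lie on a common line, so by~\ref{it:t1} no red label and no blue label is used
twice. In particular, there are at most $k$ red points. The $\Delta$ lines through a fixed
point cover $V$, whence~\ref{it:t2} yields the bound on the number of blue points.
By~\eqref{eq:steiner} the number of incidences between red points and lines is at most
$k\Delta\le\lambda\Delta^2/8\le\lambda|E|/4$. Thus at most $|E|/2$ lines fail to be poor, and
at least $|E|/2\ge\Delta^2/4$ lines are poor.
\end{proof}

Let $p=600L^2/\Delta$. By~\eqref{eq:steiner} this number is smaller than $1$.

\begin{clm}\label{clm:graph}
There is a graph $\Gamma$ with vertex set $[t^2]$ and at most $pt^4$ edges such that in
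every tame colouring of $F$ some poor line contains two blue points whose blue labels are
adjacent in $\Gamma$.
\end{clm}

\begin{proof}
By the {\it pattern} of a colouring we mean the set of red points together with the set of
blue points and their blue labels. Whether a colouring has the desired property depends
only on its pattern. Owing to Claim~\ref{clm:tame} and $k\le L\Delta$, the number of
patterns of tame colourings is at most
\[
 (t+1)^k\,(t^3+1)^{32L\Delta}\le t^{130L\Delta}=\exp(130L^2\Delta)\,.
\]

Let $\Gamma$ be the random graph on $[t^2]$ in which the pairs are edges independently with
probability $p$. Fix the pattern of a tame colouring and select two blue points on each poor
line. Different lines give different pairs of points and hence, as the blue labels are
distinct, different pairs of labels. So the probability that none of these pairs is an edge
of $\Gamma$ is at most
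\[
 (1-p)^{\Delta^2/4}\le\exp(-150L^2\Delta)\,.
\]
Consequently, the probability that this happens for some pattern is less than $\frac12$. By
Markov's inequality, the probability that $\Gamma$ has more than $pt^4$ edges is less than
$\frac12$ as well.
\end{proof}

Fix such a graph $\Gamma$. We let $B\subseteq\Omega^r$ consist of all tuples that are not
tame, together with all poor tuples having two blue entries whose blue labels are adjacent in
$\Gamma$. This set is symmetric, and by Claim~\ref{clm:graph} no colouring of $F$ avoids it.

It remains to estimate $\mu^r(B)$. Because of $k\ge\lambda\Delta/10$ and $r\theta\le16L$,
a random tuple violates~\ref{it:t1} with probability at most
\[
 \binom r2\left(\frac{(\lambda/r)^2}{k}+\frac{\theta^2}{t^2}\right)
 \le\frac{5\lambda}{\Delta}+\frac{128L^2}{t^2}\,.
\]
If $r\le16L$, then with probability $1$ all entries are blue and~\ref{it:t2} holds. Otherwise
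the number of blue entries is binomial with mean $16L$, and by~\eqref{eq:chernoff}
clause~\ref{it:t2} fails with probability at most $2t^{-2}$.

Using~\eqref{eq:chernoff} again we see that a random tuple is poor with probability at most
$\exp(-\lambda/8)=L^{-5}$. The probability that it has two blue entries with adjacent labels
is at most $\binom r2\theta^2\cdot2p\le153600L^4/\Delta$. These two events are independent,
since one of them concerns the first coordinates of the entries and the other one concerns
the second coordinates. Altogether, for large $t$ we arrive at
\[
 \mu^r(B)\le\frac{5\lambda}{\Delta}+\frac{128L^2+2}{t^2}+\frac{153600}{L\Delta}
 \le\frac{6\lambda}{\Delta}\,.
\]
This proves Proposition~\ref{prop:construction} and, with it, Theorem~\ref{thm:main}.
\end{proof}

\end{document}
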